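\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\title{The basic spectrum of a variety of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety of algebras in characteristic zero may fail to be generated by a finitely generated algebra, and yet be generated by the Grassmann envelope of a superalgebra with $r$ even and $s$ odd generators. The minimal such pairs $(r,s)$ form the basic spectrum of the variety. Kuz'min and Shestakov asked which sets occur as basic spectra, and whether every single pair occurs for associative algebras. We answer both questions. Every finite antichain occurs for some variety. An antichain occurs for a variety of associative algebras exactly when it contains a pair with $r \le 2$ and a pair with $s \le 1$. In particular, only five single pairs occur. We also compute the basic spectra of the verbally prime varieties.
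\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic zero. A \emph{variety} is a class of $k$-algebras, with one binary operation and not necessarily unital, that is defined by polynomial identities. Its \emph{basic rank} is the least $r$ for which it is generated by an algebra with $r$ generators. This invariant is often infinite, as happens for the variety of the Grassmann algebra $E$. Kemer \cite{kemer84,kemer} showed that superalgebras repair the defect for associative algebras: every associative variety is generated by the Grassmann envelope of a finitely generated superalgebra. This raises the question of how many generators of each parity are required. In this paper we determine all the possible answers.

\subsection{Basic superranks}

Let $\cV$ be a non-zero variety, and let $\bN=\{0,1,2,\ldots\}$. We order $\bN^2$ coordinatewise. The first three notions below are due to Kuz'min and Shestakov \cite{ks}.
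\begin{itemize}
\item A pair $(r,s) \in \bN^2$ \emph{generates} $\cV$ if there is a superalgebra with $r$ even and $s$ odd generators whose Grassmann envelope generates $\cV$.
\item A \emph{basic superrank} of $\cV$ is a minimal pair that generates $\cV$.
\item The \emph{basic spectrum} of $\cV$ is the set of its basic superranks. It is a finite antichain in $\bN^2 \setminus \{(0,0)\}$, possibly empty.
\item The \emph{diagram} $D(\cV)$ is the set of pairs that do not generate $\cV$. It is a non-empty lower set in $\bN^2$. We view it as a possibly infinite Young diagram, with $(r,s)$ lying in row $r$ and column $s$.
\end{itemize}
The diagram and the basic spectrum determine each other.

\begin{example} \label{ex:ut}
Let $T$ be the algebra of upper triangular $2 \times 2$ matrices. It is generated by $\mathrm{diag}(1,2)$ and $e_{12}$. Let $T'$ be the same algebra with $e_{12}$ declared odd. A product involving $e_{12}$ twice is zero, so the sign rule never intervenes, and the envelope of $T'$ has the same identities as $T$. Hence both $(2,0)$ and $(1,1)$ generate the variety of $T$. The pair $(1,0)$ does not, as $T$ is not commutative. Neither does any pair $(0,s)$: in this variety, finitely many odd elements always generate a nilpotent superalgebra (see Theorem~\ref{thm:nil}). The basic spectrum is therefore $\{(2,0),(1,1)\}$.
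\end{example}

Kuz'min and Shestakov constructed, for each $(r,s) \ne (0,0)$, a variety of non-associative algebras whose only basic superrank is $(r,s)$. Among the problems that they left open are the following two.
\begin{enumerate}
\item Is every pair the unique basic superrank of some variety of \emph{associative} algebras?
\item Which sets of pairs are basic spectra of varieties?
\end{enumerate}

\subsection{The key principle}

In Example~\ref{ex:ut} we could change the parity of the nilpotent generator, but not that of the semisimple one. This is what happens in general.

\vskip.75\baselineskip
\begin{center}
\begin{minipage}{30em}
\itshape\textbf{Key principle.} In an associative variety, only the generators of the semisimple part have a parity that cannot be changed.
\end{minipage}
\end{center}
\vskip.5\baselineskip

\noindent
A semisimple superalgebra over an algebraically closed field needs at most two even generators and one odd generator. This limits the infinite part of the diagram. The finite part can be adjusted at will using nilpotent varieties, so no other constraint arises.

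\subsection{Main results}

Our first theorem gives the constraint.

\begin{maintheorem} \label{thmA}
Let $\cV$ be a variety of associative algebras. Then there are $r,s \in \bN$ such that $(2,s)$ and $(r,1)$ both generate $\cV$.
\end{maintheorem}

Equivalently, $D(\cV)$ has at most two infinite rows and at most one infinite column. The second theorem says that all such diagrams occur.

\begin{maintheorem} \label{thmB}
An antichain $\Sigma \subset \bN^2 \setminus \{(0,0)\}$ is the basic spectrum of a variety of associative algebras if and only if it contains a pair $(r,s)$ with $r \le 2$ and a pair $(r',s')$ with $s' \le 1$.
\end{maintheorem}

The two pairs are allowed to coincide. Taking $\Sigma$ to be a singleton, we obtain a negative answer to the first problem, in a sharp form.

\begin{corollary}
The pairs that occur as the unique basic superrank of a variety of associative algebras are $(1,0)$, $(2,0)$, $(0,1)$, $(1,1)$ and $(2,1)$.
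\end{corollary}

Without associativity there is no constraint at all. This answers the second problem.

\begin{maintheorem} \label{thmC}
Every antichain in $\bN^2 \setminus \{(0,0)\}$ is the basic spectrum of some variety of algebras.
\end{maintheorem}

\subsection{An example}

In \S\ref{s:prime} we find the basic spectrum of each proper verbally prime variety of associative algebras. The most interesting case is the variety of $M_{p,q}(E)$ with $p \ge q \ge 1$, whose basic superranks are $(1,1)$ and $(0,\max(2,\lceil p/q \rceil))$. Thus the diagram of such a variety sees the ratio of the two block sizes.

\subsection{Connection to other work}

The closest earlier work is \cite{ks}. Besides the varieties mentioned above, that paper determines the basic spectra of the metabelian alternative, Jordan and Malcev varieties, and gives varieties whose basic spectrum is empty. Theorem~\ref{thmC} extends its existence results from singletons and the empty set to all antichains. We do not address the classification problem within the Lie, Jordan or alternative algebras.

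For associative varieties, Kemer \cite{kemer84,kemer} proved that the basic spectrum is non-empty, and that the basic rank of a proper variety is finite exactly when the variety does not contain $E$. Theorem~\ref{thmA} refines the first of these results, and its proof depends on Kemer's representability theorem.

Our other tools are also well established. We use the hook theorem of Berele--Regev \cite{br} and Sergeev \cite{sergeev}, generic elements with supercommuting coefficients as in Berele \cite{berele}, and Capelli-type polynomials as in Amitsur--Regev \cite{ar}. Changing a parity by means of a Grassmann variable is a familiar device in superalgebra. Infinite antichains of bracketings, which appear in \S\ref{ss:nonassoc}, are the usual source of non-associative varieties without a finite basis.

\subsection{Outline}

Section~\ref{s:bg} sets up the formalism and states the results that we quote. Section~\ref{s:key} establishes the two halves of the key principle. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in \S\ref{s:main}, and the verbally prime varieties are treated in \S\ref{s:prime}.

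\section{Background} \label{s:bg}

Let $P_n$ be the $S_n$-module of multilinear polynomials in $x_1,\ldots,x_n$. Polynomials are associative everywhere except in \S\ref{ss:nonassoc}. The material in \S\S\ref{ss:ident}--\ref{ss:cochar} holds equally for non-associative polynomials. A T-ideal $I$ is determined by its multilinear parts $I_n=I \cap P_n$.

\subsection{Identities of superalgebras} \label{ss:ident}

Tensor products of superalgebras are formed with the sign rule
\[
(a \otimes c)(a' \otimes c')=(-1)^{|c||a'|}aa' \otimes cc'.
\]
Let $E$ be the unital Grassmann algebra on countably many generators. The \emph{Grassmann envelope} $G(A)$ of a superalgebra $A$ is the even part of $A \otimes E$. We write $\Id(A)$ for the T-ideal of identities of $G(A)$.

Some authors omit the sign in the definition of $G(A)$. The two conventions are exchanged by negating the product of any two odd elements of $A$. This operation preserves associativity and generating sets, so the choice affects none of our statements.

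A polynomial $f \in P_n$ defines an operation $f^* \colon A^{\otimes n} \to A$, in which each monomial of $f$ is evaluated with its Koszul sign. If $C$ is a supercommutative associative superalgebra, then for homogeneous $a_i \in A$ and $c_i \in C$ we have
\begin{equation} \label{eq:star}
f^*(a_1 \otimes c_1, \ldots, a_n \otimes c_n)=\pm f^*(a_1,\ldots,a_n) \otimes c_1 \cdots c_n,
\end{equation}
where the sign depends only on the parities. In particular, $f \in \Id(A)$ if and only if $f^*=0$ on $A$. We then say that $f$ \emph{vanishes} on $A$.

We write $Q$ for the superalgebra $k \oplus kc$, with $c$ odd and $c^2=-1$. Then $G(Q) \cong E$. We write $M_n$ for the purely even algebra of $n \times n$ matrices, and $M_{p|q}$ for $\End(k^{p|q})$. If $y$ is an odd element of an associative superalgebra, then the standard polynomial $\St_n=\sum_{\sigma} \operatorname{sgn}(\sigma) x_{\sigma(1)} \cdots x_{\sigma(n)}$ satisfies
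\begin{equation} \label{eq:st}
\St_n^*(y,\ldots,y)=n! \, y^n .
\end{equation}

\subsection{Free superalgebras} \label{ss:free}

Let $V$ be a super vector space, and let $S_n$ act on $V^{\otimes n}$ with Koszul signs. For an $S_n$-module $M$, put $M(V)=M \otimes_{S_n} V^{\otimes n}$. This is an exact functor of $M$.

We identify a partition $\lambda$ with the diagram $\{(i,j) \in \bN^2 : j<\lambda_{i+1}\}$, and denote the corresponding irreducible module by $S^{\lambda}$. The hook theorem \cite{br,sergeev} then reads as follows.

\begin{theorem} \label{thm:hook}
We have $S^{\lambda}(k^{r|s})=0$ if and only if $(r,s) \in \lambda$.
\end{theorem}

The free superalgebra on $V$ is $P(V)=\bigoplus_{n \ge 1} P_n(V)$. For a T-ideal $I$, the subspace $I(V)=\bigoplus_{n \ge 1} I_n(V)$ is the ideal spanned by the values of the operations $f^*$, for $f \in I$ multilinear. Hence $P(V)/I(V)$ is free among the superalgebras $A$ with $I \subset \Id(A)$. Define
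\[
I^{r|s}=\Id\bigl(P(V)/I(V)\bigr), \qquad \text{where } V=k^{r|s}.
\]
This is a T-ideal containing $I$. A polynomial $f \in P_n$ belongs to it if and only if $f^*(w_1,\ldots,w_n) \in I(V)$ for all monomials $w_i$ in a homogeneous basis of $V$.

\begin{proposition} \label{prop:basic}
Let $I$ and $J$ be T-ideals.
\begin{enumerate}
\item The pair $(r,s)$ generates the variety defined by $I$ if and only if $I^{r|s}=I$.
\item We have $(I \cap J)^{r|s}=I^{r|s} \cap J^{r|s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $A$ has $r$ even and $s$ odd generators and $\Id(A)=I$. Then $A$ is a quotient of $P(V)/I(V)$, so $I^{r|s} \subset \Id(A)=I$. Conversely, if $I^{r|s}=I$, we may take $A=P(V)/I(V)$. This proves (1). By exactness, $(I \cap J)(V)=I(V) \cap J(V)$, which gives (2).
\end{proof}

\subsection{T-ideals with prescribed constituents} \label{ss:cochar}

Let $R=(R_n)_{n \ge 1}$ be a family of $S_n$-submodules $R_n \subset P_n$. Let $J_R$ be the sum of all T-ideals $J$ with $J_n \subset R_n$ for every $n$. It is the largest T-ideal with this property.

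\begin{proposition} \label{prop:largest}
Suppose that $(r,s) \notin \lambda$ whenever $S^{\lambda}$ is a constituent of some $P_n/R_n$. Then $(J_R)^{r|s}=J_R$.
\end{proposition}

\begin{proof}
Put $L=(J_R)^{r|s}$ and $V=k^{r|s}$. Evaluating the elements of $L_n$ on elements of $V$ shows that $L_n(V) \subset J_R(V)$, and so $L_n(V) \subset R_n(V)$. Thus the image $M$ of $L_n$ in $P_n/R_n$ satisfies $M(V)=0$. By Theorem~\ref{thm:hook} and the hypothesis, $M=0$. Hence $L_n \subset R_n$ for all $n$, and so $L \subset J_R$.
\end{proof}

\subsection{Kemer's theorem}

We use the representability theorem in the following form; see \cite{kemer}, and also \cite[Chapter~4]{gz}.

\begin{theorem} \label{thm:kemer}
Let $I$ be a non-zero T-ideal of the free associative $k$-algebra. There is a field extension $K/k$ and a finite dimensional associative $K$-superalgebra $A$ such that $I=\Id(A)$, identities being taken with coefficients in $k$.
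\end{theorem}

Extension of scalars does not change multilinear identities, so we may assume that $K$ is algebraically closed. By the graded Wedderburn--Malcev theorem and the classification of simple superalgebras \cite[Chapter~3]{gz}, we then have $A=S \oplus \operatorname{rad}(A)$. Here $\operatorname{rad}(A)$ is a nilpotent graded ideal, and $S$ is a graded subalgebra that is a finite product of superalgebras of the forms $K \otimes M_{p|q}$ (with $q=0$ allowed) and $K \otimes M_n \otimes Q$.

\section{The key results} \label{s:key}

All superalgebras in this section are associative.

\subsection{Changing parities in the radical}

Generators of the radical can be given whichever parity we like, at the price of increasing their number.

\begin{theorem} \label{thm:parity}
Let $A=S \oplus \operatorname{rad}(A)$ be as above, and let $\epsilon \in \mathbf{Z}/2$. There is a $K$-superalgebra $A'$ with $\Id(A')=\Id(A)$ that is generated by a copy of $S$ together with finitely many elements of parity $\epsilon$.
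\end{theorem}

\begin{proof}
Choose $N$ with $\operatorname{rad}(A)^N=0$, and let $\Lambda$ be the unital Grassmann algebra over $K$ on $\theta_1,\ldots,\theta_N$. Fix a homogeneous basis $Y$ of $\operatorname{rad}(A)$. Let $A'$ be the subalgebra of $A \otimes_K \Lambda$ generated by $S \otimes 1$ and the elements
\[
u \otimes 1 \quad (u \in Y,\ |u|=\epsilon), \qquad u \otimes \theta_i \quad (u \in Y,\ |u| \ne \epsilon,\ 1 \le i \le N).
\]
These elements all have parity $\epsilon$. By \eqref{eq:star}, we have $\Id(A) \subset \Id(A')$.

Conversely, suppose $f \in P_n$ does not vanish on $A$. Then $f^*(a_1,\ldots,a_n) \ne 0$ for some $a_j$, each of which is either a homogeneous element of $S$ or a member of $Y$. Fewer than $N$ of the $a_j$ lie in $Y$, since $\operatorname{rad}(A)^N=0$. For those $j$ with $a_j \in Y$ and $|a_j| \ne \epsilon$, choose pairwise distinct elements $\eta_j \in \{\theta_1,\ldots,\theta_N\}$. Put $\eta_j=1$ for the remaining $j$. Then $a_j \otimes \eta_j \in A'$ for all $j$, and
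\[
f^*(a_1 \otimes \eta_1,\ldots,a_n \otimes \eta_n)=\pm f^*(a_1,\ldots,a_n) \otimes \eta_1 \cdots \eta_n \ne 0.
\]
Thus $f \notin \Id(A')$.
\end{proof}

\subsection{Detecting nilpotence}

We next show that a shortage of generators inside a finite dimensional superalgebra produces an identity of the free superalgebra. For a multilinear polynomial $f$, let $f^{[N]}$ be the product of $N$ copies of $f$ in pairwise disjoint sets of variables.

\begin{theorem} \label{thm:nil}
Let $B$ be a finite dimensional $k$-superalgebra, let $I=\Id(B)$, and let $f$ be a multilinear polynomial. Suppose $f$ vanishes on every subalgebra of $B$ generated by $r$ even and $s$ odd elements. Then $f^{[N]} \in I^{r|s}$ for all $N \gg 0$.
\end{theorem}

\begin{proof}
Put $V=k^{r|s}$, and let $C=\Sym(B^* \otimes V)$ be the free unital supercommutative algebra on $B^* \otimes V$. The canonical even map $V \to B \otimes C$ extends to a homomorphism $\pi \colon P(V) \to B \otimes C$.

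We claim that $\ker \pi=I(V)$. We have
\[
B \otimes \Sym^n(B^* \otimes V)=\Hom(B^{\otimes n},B) \otimes_{S_n} V^{\otimes n}.
\]
Under this identification, the degree $n$ part of $\pi$ is obtained by applying $- \otimes_{S_n} V^{\otimes n}$ to the map $P_n \to \Hom(B^{\otimes n},B)$ given by $g \mapsto g^*$. That map has kernel $I_n$, so the claim follows from exactness.

Let $\fn \subset C$ be the ideal generated by the odd elements. It is nilpotent, because $B^* \otimes V$ is finite dimensional. The quotient $C/\fn$ is the ring of polynomial functions on the space of even linear maps $\phi \colon V \to B$. Composing $\pi$ with evaluation at $\phi$ gives the homomorphism $P(V) \to B$ that extends $\phi$. The image of this homomorphism is generated by $r$ even and $s$ odd elements, so it kills every value of $f^*$ on $P(V)$. Since $k$ is infinite, it follows that $\pi$ maps all these values into $B \otimes \fn$.

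Therefore $\pi$ maps every value of $(f^{[N]})^*$ into $B \otimes \fn^N$. This is zero for $N \gg 0$, and the values then lie in $\ker\pi=I(V)$.
\end{proof}

\begin{corollary} \label{cor:nil}
In the setting of Theorem~\ref{thm:nil}, suppose also that $f^*$ takes a non-nilpotent value on some homogeneous elements of $B$. Then $I^{r|s} \setminus I$ contains multilinear polynomials of arbitrarily large degree. In particular, $(r,s)$ does not generate the variety of $G(B)$.
\end{corollary}

\begin{proof}
If $b$ is such a value, then $b^N \ne 0$ is a value of $(f^{[N]})^*$. Hence $f^{[N]} \notin I$.
\end{proof}

\section{The main theorems} \label{s:main}

\subsection{The constraint}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The variety of all associative algebras is generated by $(2,0)$, since the free algebra of rank two contains a free algebra of countable rank. Suppose then that $\cV$ is proper, and let $A=S \oplus \operatorname{rad}(A)$ be given by Theorem~\ref{thm:kemer}.

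We claim that $S$ is generated over $K$ by two even elements and one odd element. Its even part $S_0$ is a product of matrix algebras. Let $x \in S_0$ be diagonal, with its diagonal entries non-zero and pairwise distinct across all factors. Let $y \in S_0$ have all entries equal to $1$ in each factor. The polynomials in $x$ without constant term include all the diagonal idempotents $e_{ii}$. The products $e_{ii}ye_{jj}$ then include all matrix units of $S_0$.

Now let $z \in S$ be the odd element defined as follows. In a factor $K \otimes M_{p|q}$, all entries of its two off-diagonal blocks are $1$. In a factor $K \otimes M_n \otimes Q$, it is $c$ times the identity matrix. Then $S_0zS_0$ spans the odd part of $S$. This proves the claim.

Apply Theorem~\ref{thm:parity} with $\epsilon$ odd. We obtain a $K$-superalgebra $A'$ with $\Id(A')=\Id(A)$ that has two even generators and finitely many odd ones. The $k$-subalgebra on the same generators spans $A'$ over $K$, so it has the same multilinear identities. Thus $(2,s)$ generates $\cV$ for some $s$. The same argument with $\epsilon$ even shows that $(r,1)$ generates $\cV$ for some $r$.
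\end{proof}

\subsection{Associative varieties with a given diagram}

For $a,b \in \bN$, let
\[
H(a,b)=\{(r,s) \in \bN^2 : r<a \text{ or } s<b\}.
\]
We first realize these hooks for $a \le 2$ and $b \le 1$. The following table attaches to each such $(a,b)$ a superalgebra $B$, a polynomial $h$ and a partition $\mu$. Here $T$ is the purely even algebra from Example~\ref{ex:ut}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
(a,b) & (0,0) & (1,0) & (2,0) & (0,1) & (1,1) & (2,1) \\ \hline
B & 0 & k & M_2 & Q & T \times Q & M_2 \times Q \\
h & x & [x,y] & [[x,y]^2,x] & [[x,y],x] & [x,y]^2 & [[x,y]^2,x] \\
\mu & (1) & (1,1) & (3,2) & (2,1) & (2,2) & (3,2)
\end{array}
\]

\begin{proposition} \label{prop:hooks}
Let $(a,b)$, $B$ and $\mu$ be as in a column of the table, and put $I=\Id(B)$.
\begin{enumerate}
\item If $(r,s) \notin H(a,b)$, then $I^{r|s}=I$.
\item If $(r,s) \in H(a,b)$, then $I^{r|s} \setminus I$ contains multilinear polynomials of arbitrarily large degree.
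\item If $\lambda$ is a partition of $n$ containing $\mu$, then $I_n$ contains a copy of $S^{\lambda}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The superalgebras $k$ and $M_2$ are generated by one and two even elements, respectively, and $Q$ is generated by one odd element. By Example~\ref{ex:ut}, the pair $(1,1)$ generates the variety of $T$. Since $\Id(B' \times B'')=\Id(B') \cap \Id(B'')$, the claim follows from Proposition~\ref{prop:basic}.

(2) Suppose first that $s<b$, so that $s=0$ and $Q$ is a factor of $B$. A subalgebra generated by even elements lies in $B_0$. As $\dim B_0 \le 5$, the polynomial $\St_6$ vanishes on it. By \eqref{eq:st}, the value $\St_6^*(c,\ldots,c)$ is not nilpotent. Thus Corollary~\ref{cor:nil} applies.

Suppose now that $r<a$. There are three cases.
\begin{itemize}
\item Let $(a,b)=(1,0)$. The superalgebra $B=k$ has no non-zero odd elements, so Corollary~\ref{cor:nil} applies with $f=x$.
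\item Let $a=2$. A subalgebra generated by odd elements and at most one even element has commutative image in the factor $M_2$. The polynomial $f=[[x,y],z]$ vanishes on this image. It also vanishes on $Q$, since it is an identity of $E$. As $f(e_{11},e_{12},e_{21})=e_{11}-e_{22}$ is not nilpotent, Corollary~\ref{cor:nil} applies.
\item Let $(a,b)=(1,1)$, so that $r=0$. Theorem~\ref{thm:nil}, applied to $T$ and $f=x$, shows that $w_1 \cdots w_N \in \Id(T)^{0|s}$ for $N \gg 0$. Hence $g_N=[[x,y],z]w_1 \cdots w_N$ lies in $\Id(T)^{0|s} \cap \Id(Q)$, which is contained in $I^{0|s}$ by Proposition~\ref{prop:basic}(2). On the other hand, $g_N$ takes the value $e_{12}$ at $x=e_{11}$, $y=e_{12}$ and $z=w_i=e_{22}$. So $g_N \notin I$.
\end{itemize}

(3) The polynomial $h$ is an identity of $G(B)$. Indeed, in $E$ a commutator is central and has square zero; in $T$ a commutator has square zero; and in $M_2$ the square of a commutator is a scalar. Moreover, $h$ is non-zero, has multidegree $\mu$ in $(x,y)$, and is unchanged by the substitutions $y \mapsto y+tx$ with $t \in k$. It is therefore a highest weight vector of weight $\mu$.

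Let $W$ be a purely even space with $\dim W \ge \max(n,2)$. Then $I(W)$ is a $\GL(W)$-stable ideal of the tensor algebra that contains a copy of $S^{\mu}(W)$. It therefore contains $S^{\mu}(W) \otimes W^{\otimes (n-|\mu|)}$, and this contains $S^{\lambda}(W)$ by Pieri's rule. The claim follows from Schur--Weyl duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The condition is necessary by Theorem~\ref{thmA}. Conversely, let $\Sigma$ satisfy it, and let $D$ be the set of pairs that do not lie above or at any member of $\Sigma$. We must construct an associative variety with diagram $D$.

Let $a$ be the least first coordinate, and $b$ the least second coordinate, of a member of $\Sigma$. Then $a \le 2$ and $b \le 1$. The diagram $D$ contains $H(a,b)$, and the difference $D \setminus H(a,b)$ is finite, because row $a$ and column $b$ of $D$ are finite. Let $I$ and $\mu$ be as in Proposition~\ref{prop:hooks}. If $D=H(a,b)$, then the variety defined by $I$ has diagram $D$.

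Suppose $D \ne H(a,b)$, so that $(a,b) \in D$. Choose $N \ge 3$ so large that the partition $\lambda=D \cap \{0,\ldots,N-1\}^2$ satisfies $D=H(a,b) \cup \lambda$. Put $n=|\lambda|$. The diagram $\lambda$ contains the box $(a,b)$, and its first $a$ rows and first $b$ columns have length $N$. Inspection of the table shows that $\mu \subset \lambda$.

Let $R_n \subset P_n$ be the sum of the isotypic components other than that of $S^{\lambda}$. Put $R_m=P_m$ for $m \ne n$, and let $J=J_R$. The T-ideal of polynomials all of whose terms have degree $>n$ is contained in $J$. We show that the variety $\cV$ defined by $I \cap J$ has diagram $D$. We use Proposition~\ref{prop:basic} throughout.
\begin{itemize}
\item Suppose $(r,s) \notin D$. Then $I^{r|s}=I$ by Proposition~\ref{prop:hooks}(1), and $J^{r|s}=J$ by Proposition~\ref{prop:largest}. So $(r,s)$ generates $\cV$.
\item Suppose $(r,s) \in H(a,b)$. By Proposition~\ref{prop:hooks}(2), there is a multilinear $f \in I^{r|s} \setminus I$ of degree $>n$. Then $f \in J$, so $f$ lies in $(I \cap J)^{r|s}$ but not in $I \cap J$. So $(r,s)$ does not generate $\cV$.
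\item Suppose $(r,s) \in \lambda$. By Proposition~\ref{prop:hooks}(3), there is an $f \in I_n$ that generates a copy of $S^{\lambda}$. Since $J_n \subset R_n$, we have $f \notin J$. Let $V=k^{r|s}$, and let $w_1,\ldots,w_n \in P(V)$ be monomials. If they all have degree one, then $f^*(w_1,\ldots,w_n)$ lies in a copy of $S^{\lambda}(V)$, which is zero by Theorem~\ref{thm:hook}. Otherwise $f^*(w_1,\ldots,w_n)$ has degree $>n$, and so lies in $J(V)$. Thus $f \in I \cap J^{r|s} \subset (I \cap J)^{r|s}$, and $(r,s)$ does not generate $\cV$. \qedhere
\end{itemize}
\end{proof}

\subsection{Arbitrary varieties} \label{ss:nonassoc}

The last step above worked because substituting a product into $f$ destroys it. Without associativity, we can arrange for this to happen in infinitely many degrees at once.

From now until the end of this section, $P_n$ is the space of non-associative multilinear polynomials. We identify bracketings with planar binary rooted trees. Then $P_n=\bigoplus_t P_n^t$, where $t$ runs over the bracketings with $n$ leaves, and each $P_n^t$ is a regular representation of $S_n$. We say that $t'$ \emph{contains} $t$ if $t'$ can be obtained from $t$ by repeatedly replacing a leaf by a bracketing or multiplying on either side by a bracketing. For $n \ge 5$, let $t_n$ be the bracketing of
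\[
\bigl( \cdots \bigl( (x_1(x_2x_3))\, x_4 \bigr) \cdots x_{n-2} \bigr)\,(x_{n-1}x_n).
\]

\begin{lemma} \label{lem:antichain}
If $t_m$ contains $t_n$, then $m=n$.
\end{lemma}

\begin{proof}
Call an internal vertex \emph{special} if its right child is also internal. The tree $t_n$ has exactly two special vertices: the root, and the vertex reached from the root by $n-4$ steps to the left. A containment gives an embedding of the internal vertices of $t_n$ into those of $t_m$ that respects left and right children. It takes special vertices to special vertices and preserves the distance between them. Hence $n-4=m-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We must realize every non-empty lower set $D \subset \bN^2$ as a diagram. Finite $D$ are covered by Theorem~\ref{thmB}, so suppose $D$ is infinite. List its boxes $(r,s)$ so that $r+s$ is non-decreasing. The first $n$ boxes form a partition $\lambda(n)$, and $D$ is the union of these partitions.

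For $n \ge 5$, let $R_n \subset P_n$ be the sum of the spaces $P_n^t$ with $t \ne t_n$ and of the isotypic components of $P_n^{t_n}$ other than that of $S^{\lambda(n)}$. For $n<5$, put $R_n=P_n$. Let $J=J_R$. If $(r,s) \notin D$, then $J^{r|s}=J$ by Proposition~\ref{prop:largest}.

Now suppose $(r,s) \in D$, and choose $n \ge 5$ with $(r,s) \in \lambda(n)$. Let $f \in P_n^{t_n}$ generate a copy of $S^{\lambda(n)}$. Then $f \notin J$. Let $L$ be the span of the monomials whose bracketing contains $t_n$ and differs from it. This is a T-ideal. By Lemma~\ref{lem:antichain}, no such bracketing is one of the $t_m$. Hence $L_m \subset R_m$ for all $m$, and so $L \subset J$.

Let $V=k^{r|s}$, and let $w_1,\ldots,w_n \in P(V)$ be monomials. If they all have degree one, then $f^*(w_1,\ldots,w_n)=0$ by Theorem~\ref{thm:hook}. Otherwise $f^*(w_1,\ldots,w_n) \in L(V) \subset J(V)$. Thus $f \in J^{r|s} \setminus J$. The variety defined by $J$ therefore has diagram $D$.
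\end{proof}

\section{An example} \label{s:prime}

We return to associative algebras. By Kemer's classification \cite{kemer84}, the proper non-zero verbally prime varieties are those generated by the algebras
\[
M_n, \qquad M_n(E) \cong G(M_n \otimes Q), \qquad M_{p,q}(E) \cong G(M_{p|q}),
\]
where $n \ge 1$ and $p \ge q \ge 1$. We compute their basic spectra. Put $t=\max(2,\lceil p/q \rceil)$.

\subsection{Odd generators of $M_{p|q}$}

\begin{proposition} \label{prop:oddgen}
The superalgebra $M_{p|q}$ can be generated by $s$ odd elements if and only if $s \ge t$.
\end{proposition}

\begin{proof}
Write $U=k^{p|q}=U_0 \oplus U_1$. Suppose the odd elements $y_1,\ldots,y_s$ generate $\End(U)$. Then $s \ge 2$, since $\End(U)$ is not commutative. Also, the images of the $y_i$ span $U$, so $U_0=\sum_i y_iU_1$ and $p \le sq$. Thus $s \ge t$.

For the converse, choose bases $u_1,\ldots,u_p$ of $U_0$ and $v_1,\ldots,v_q$ of $U_1$. Let $W_j=\langle u_j,v_j \rangle$ for $j \le q$. Put $W=W_1 \oplus \cdots \oplus W_q$ and $W'=\langle u_{q+1},\ldots,u_p \rangle$. Since $\dim W' \le (t-1)q$, there are maps $\alpha_i \colon U_1 \to W'$ and $\beta_i \colon W' \to U_1$, for $2 \le i \le t$, such that the images of the $\alpha_i$ span $W'$ and the kernels of the $\beta_i$ intersect in zero. We extend every map by zero on the basis vectors where it has not been defined. Define
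\[
y_1(u_j)=jv_j, \qquad y_1(v_j)=u_j, \qquad \gamma(u_j)=v_1+\cdots+v_q \qquad (j \le q).
\]
Put $y_2=\gamma+\alpha_2+\beta_2$, and $y_i=\alpha_i+\beta_i$ for $2<i \le t$. Let $A$ be the algebra generated by $y_1,\ldots,y_t$.

The operator $y_1^2$ acts by $j$ on $W_j$ and by $0$ on $W'$. So $A$ contains the projection $\pi_j$ onto $W_j$. The element $\pi_{j'}y_2\pi_j$ is the matrix unit $u_j \mapsto v_{j'}$. Subtracting $j\pi_jy_2\pi_j$ from $y_1\pi_j$ gives the matrix unit $v_j \mapsto u_j$. These matrix units generate $\End(W)$.

With $\pi=\sum_j \pi_j$, we have $\alpha_i=y_i\pi-\pi y_i\pi$ and $\beta_i=\pi y_i-\pi y_i\pi$ for $i \ge 2$. So $A$ contains the $\alpha_i$ and the $\beta_i$. Multiplying these by $\End(W)$ gives $\Hom(W,W')$ and $\Hom(W',W)$, whose products span $\End(W')$. Hence $A=\End(U)$.
\end{proof}

\subsection{A polynomial that detects proper subalgebras}

\begin{lemma} \label{lem:capelli}
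There is a multilinear polynomial that vanishes on every proper graded subalgebra of $M_{p|q}$ and takes a non-nilpotent value on homogeneous elements of $M_{p|q}$.
\end{lemma}

\begin{proof}
Let $B=M_{p|q}$ have dimension $d_0|d_1$. Let $\lambda$ be the diagram of all pairs $(r,s) \le (d_0,d_1)$ other than $(d_0,d_1)$ itself, and put $m=|\lambda|$. By Theorem~\ref{thm:hook}, the element $e=\sum_{\sigma \in S_m} \chi_{\lambda}(\sigma)\sigma$ acts non-trivially on $B^{\otimes m}$. By the same theorem, it kills $(B')^{\otimes m}$ for every proper graded subspace $B' \subset B$. Let
\[
f=\sum_{\sigma \in S_m} \chi_{\lambda}(\sigma)\, z_0x_{\sigma(1)}z_1 \cdots x_{\sigma(m)}z_m .
\]
To evaluate $f^*$, one applies $e$ to $x_1 \otimes \cdots \otimes x_m$ and then interleaves the result with the $z_i$, using Koszul signs. Thus $f$ vanishes on proper graded subalgebras.

Choose matrix units $x_1,\ldots,x_m$ with $e(x_1 \otimes \cdots \otimes x_m) \ne 0$. Expand this tensor in tensors of matrix units, and let $e_{i_1j_1} \otimes \cdots \otimes e_{i_mj_m}$ occur with coefficient $\kappa \ne 0$. Take $z_0=e_{1i_1}$ and $z_m=e_{j_m1}$, and take $z_l=e_{j_li_{l+1}}$ for $0<l<m$. All other terms then contribute zero, so the value of $f^*$ is $\pm\kappa e_{11}$.
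\end{proof}

\subsection{The basic spectra}

\begin{theorem}
The proper non-zero verbally prime varieties have the following basic spectra, where $n \ge 2$ and $p \ge q \ge 1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c}
\text{generating algebra} & \text{basic spectrum} \\ \hline
k & \{(1,0)\} \\
M_n & \{(2,0)\} \\
E & \{(0,1)\} \\
M_n(E) & \{(1,1),\ (0,2)\} \\
M_{p,q}(E) & \{(1,1),\ (0,\max(2,\lceil p/q \rceil))\}
\end{array}
\]
\end{theorem}

\begin{proof}
The cases of $k$ and $E$ are contained in Proposition~\ref{prop:hooks}. The algebra $M_n$ has two generators, and each of its subalgebras with one generator is commutative. Corollary~\ref{cor:nil} with $f=[x,y]$ therefore excludes all pairs $(r,s)$ with $r \le 1$.

Let $B$ be $M_n \otimes Q$ or $M_{p|q}$. Take a diagonal matrix with distinct non-zero entries in $k$, together with the odd element having all entries equal to $c$, respectively all entries of its off-diagonal blocks equal to $1$. These two elements generate $B$, so $(1,1)$ generates the variety. The polynomial $\St_m$ with $m>\dim B_0$ vanishes on $B_0$. Since $B$ has a non-nilpotent odd element, \eqref{eq:st} and Corollary~\ref{cor:nil} exclude all pairs $(r,0)$. It remains to consider the pairs $(0,s)$.

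The superalgebra $M_n \otimes Q$ is generated by $\mathrm{diag}(1,\ldots,n) \otimes c$ and the matrix with all entries equal to $c$. Indeed, the square of the first element generates the diagonal idempotents. So $(0,2)$ generates its variety. In a subalgebra generated by a single odd element, all supercommutators are even and all even elements are central. Thus $[[x,y],z]$ vanishes on it. This polynomial takes the value $e_{11}-e_{22}$ on $M_n$, so Corollary~\ref{cor:nil} excludes $(0,1)$.

Finally, $(0,t)$ generates the variety of $M_{p,q}(E)$ by Proposition~\ref{prop:oddgen}. If $s<t$, the same proposition shows that any $s$ odd elements generate a proper subalgebra of $M_{p|q}$. Lemma~\ref{lem:capelli} and Corollary~\ref{cor:nil} then exclude $(0,s)$.
\end{proof}

\begin{thebibliography}{Ke2}

\bibitem[AR]{ar} S.~A. Amitsur, A.~Regev. PI-algebras and their cocharacters. \emph{J. Algebra} \textbf{78} (1982), 248--254.

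\bibitem[Be]{berele} A.~Berele. Generic verbally prime PI-algebras and their GK-dimensions. \emph{Comm. Algebra} \textbf{21} (1993), 1487--1504.

\bibitem[BR]{br} A.~Berele, A.~Regev. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. \emph{Adv. Math.} \textbf{64} (1987), 118--175.

\bibitem[GZ]{gz} A.~Giambruno, M.~Zaicev. \emph{Polynomial identities and asymptotic methods}. Math. Surveys Monogr. \textbf{122}, Amer. Math. Soc., 2005.

\bibitem[Ke1]{kemer84} A.~R. Kemer. Varieties and $\mathbf{Z}_2$-graded algebras. \emph{Math. USSR-Izv.} \textbf{25} (1985), 359--374.

\bibitem[Ke2]{kemer} A.~R. Kemer. \emph{Ideals of identities of associative algebras}. Transl. Math. Monogr. \textbf{87}, Amer. Math. Soc., 1991.

\bibitem[KS]{ks} A.~Kuz'min, I.~Shestakov. Basic superranks for varieties of algebras. \emph{J. Algebra} \textbf{478} (2017), 58--91.

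\bibitem[Se]{sergeev} A.~N. Sergeev. The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$. \emph{Math. USSR-Sb.} \textbf{51} (1985), 419--427.

\end{thebibliography}

\end{document}
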